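\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\ve}{\varepsilon}
\newcommand{\dint}{\,\mathrm d}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\step}[1]{\medskip\noindent\emph{Step #1}.\quad}

\begin{document}

\title{Optimal Calder\'on spaces for potentials and Sobolev functions in integral metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to equivalence, the cones of moduli of smoothness of generalized Bessel potentials and of Sobolev functions built on an arbitrary rearrangement invariant space. The modulus may have any order and may be measured in any rearrangement invariant metric with non-trivial Boyd indices. Embeddings into Calder\'on spaces are thereby reduced to one-dimensional inequalities, and the optimal target is found. In the metric of $L_p$, $1<p<\infty$, the cone is described by a single inequality of Kolyada type. For weighted Lorentz spaces we compute the optimal norm.
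\end{abstract}

\section{Introduction}

This paper asks how smooth a potential $u=G*f$, or a Sobolev function $u$, must be when only the distribution of $f$, or of the derivatives of $u$, is known. Smoothness is recorded by the modulus $\omega_k(u;t)_Y$. The problem is to find the smallest Calder\'on space $\Lambda^k(Y;X)$ that contains the potential space $H^G_E$, or the Sobolev space $W^mE$, over a rearrangement invariant space $E$. In the uniform metric it was studied by Gogatishvili, Neves and Opic \cite{GNO1} for classical kernels, and by Bakhtigareeva, Goldman and Haroske \cite{BGH} for kernels with general singularities; see also \cite{GH}. In that metric, one function with a given rearrangement is extremal for all $t$ at once.

Less is known in integral metrics, which lead to the Besov spaces $B^s_{p,q}$ with $p<\infty$. There are sharp embeddings within fixed scales \cite{Jaw,Ko,ST}, and corresponding inequalities for moduli \cite{DT1,GOTT}. For general $E$ the closest result we know is \cite{GNO2}. It characterizes the embeddings of $W^mE$ on domains when $Y=L_p$, $k=m<n$ and $n/(n-m)<p<\infty$. In that range one extremal function still suffices. This fails once $k$ exceeds the order of smoothness, because oscillation then competes with concentration and the extremal functions for different $t$ are incompatible.

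We solve the problem for every $E$, every $k$, and every metric $Y$ with non-trivial Boyd indices. The result is a reduction principle for Calder\'on targets, comparable to that of Kerman and Pick \cite{KP} for rearrangement invariant targets. It takes a simple form for $Y=L_p$, $1<p<\infty$. Let $G_\alpha$ be the Bessel kernel of order $0<\alpha<k$, and $r=\max(2,p)$. Then $u=G_\alpha*f$ satisfies
\begin{equation}\label{intro}
t^\alpha\Big(\int_t^1\Big(\frac{\omega_k(u;\tau)_{L_p}}{\tau^{\alpha}}\Big)^r\frac{\dint\tau}\tau\Big)^{1/r}
\lesssim\Big(\int_0^\infty\big(\min(s^{\alpha/n},t^\alpha)f^{**}(s)\big)^p\dint s\Big)^{1/p},
\end{equation}
and \emph{this is the only restriction}. Namely, if an increasing function $h$ with $h(2t)\lesssim h(t)$ satisfies \eqref{intro} in place of the modulus, then $h\lesssim\omega_k(G_\alpha*g;\cdot)_{L_p}$ for some $g$ with $g^{**}\lesssim f^{**}$. Inequalities of this shape go back to Kolyada, see \cite{Ko2}. For integer $\alpha<n/p'$ one can obtain \eqref{intro} from estimates in \cite{GNO2,DT1} and \cite{DDT}. The main point is the converse.

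Section~\ref{prep} introduces the cones and states the main results, Theorems~\ref{thm-pot} and \ref{thm-sob}. Section~\ref{emb} derives the embedding criterion. The $L_p$ metric and the weighted Lorentz spaces are treated in Section~\ref{lp}. The proofs of the main results occupy Section~\ref{proofs}, and Section~\ref{ex} gives examples.

\section{Preparations}\label{prep}

We write $A\lesssim B$ if $A\le CB$ with an inessential constant, and $A\simeq B$ if also $B\lesssim A$. Monotonicity is meant in the wide sense, and functions on $\rn$ are complex-valued. Throughout, $k\in\mathbb N$ and
\[
\kappa=k/n,\qquad s_j=2^{-jn},\qquad I_j=(s_j,s_{j-1}]\quad(j\in\mathbb Z).
\]

\subsection{Function spaces}

Rearrangement invariant spaces (RIS) are understood as in \cite{BS}. An RIS on $\rn$ and its representation on $(0,\infty)$ are denoted by the same letter, and the norm is infinite outside the space. As usual $f^*$ is the decreasing rearrangement and $f^{**}(s)=s^{-1}\int_0^sf^*$. Recall that $f^{**}\le g^{**}$ implies $\|f\|\le\|g\|$ in every RIS. Let $\cM$ be the set of non-negative decreasing functions in $(L_1+L_\infty)(0,\infty)$.

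The basic space $E$ is an arbitrary RIS. The metric $Y$ is an RIS with Boyd indices in $(0,1)$. This means that for some $\ve\in(0,1/2]$,
\begin{equation}\label{boyd}
\|g(\cdot/a)\|_Y\lesssim\max(a^\ve,a^{1-\ve})\|g\|_Y,\qquad a>0.
\end{equation}
Consequently the Hardy operator $g\mapsto s^{-1}\int_0^sg$ is bounded on $Y$, and $\chi_{(1,\infty)}\notin Y$. Put $\omega_k(u;t)_Y=\sup_{|y|\le t}\|\Delta_y^ku\|_Y$, where $\Delta^k_y$ is the $k$-th difference with step $y$.

By a \emph{lattice} $X$ we mean a quasi-normed space of measurable functions on $(0,1)$ in which $|g|\le|h|$ a.e.\ implies $\|g\|_X\le\|h\|_X$. This includes the generalized Banach function spaces of \cite{BGH}. The Calder\'on space $\Lambda^k(Y;X)$ is defined by the quasi-norm
\[
\|u\|_Y+\|\omega_k(u;t^{1/n})_Y\|_X .
\]

\subsection{Potentials and Sobolev functions}

Let $\psi$ be positive and continuous on $(0,\infty)$, constant on $[1,\infty)$, and such that $\psi(s)\simeq\psi(s')$ for $s\le s'\le2s$. We consider kernels $G\in L_1(\rn)$ with smooth Fourier transform and
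\begin{align}
|\partial^\beta\widehat G(\xi)|&\le C_\beta\,\psi(|\xi|^{-n})(1+|\xi|)^{-|\beta|}\quad\text{for all }\beta,\label{G1}\\
|\widehat G(\xi)|&\gtrsim\psi(|\xi|^{-n}).\label{G2}
\end{align}
Then $\psi(0+)=0$, and $G*f$ determines $f$. We put $H^G_E=\{G*f:f\in E\}$ with $\|G*f\|_{H_E^G}=\|f\|_E$.

\begin{example}
The symbols $(1+|\xi|^2)^{-\alpha/2}\log^b(e+|\xi|^2)$ are admissible, with $\psi(s)\simeq s^{\alpha/n}\log^b(e/s)$ on $(0,1]$, if $\alpha>0$, or if $\alpha=0$ and $b<0$. For $b=0$ we get the Bessel kernel $G_\alpha$. In comparison with \cite{BGH} we ask for more smoothness of the kernel, but not for positivity, monotonicity or $\alpha<n$.
\end{example}

For $m\in\mathbb N_0$ let $D^mu=(\sum_{|\beta|\le m}|\partial^\beta u|^2)^{1/2}$. The Sobolev space $W^mE$, $m\in\mathbb N$, has the norm $\|D^mu\|_E$. In statements about $W^mE$ we always take $\psi(s)=\min(s,1)^{m/n}$.

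\subsection{The cones of moduli of smoothness}

For $0<t\le1$, $j\in\mathbb Z$ and a sequence $a=(a_j)_{j\ge0}$ put
\[
\Omega(t,\tau)=\psi(\tau)\min(1,t/\tau)^\kappa,\qquad c_j(t)=\Omega(t,s_j),\qquad
[a]_t=\Big(\sum_{j\ge0}c_j(t)^2|a_j|^2\Big)^{1/2}.
\]

\begin{definition}
A \emph{profile} is a sequence $\theta=(\theta_j)_{j\ge0}$ of non-negative measurable functions on $(0,\infty)$ such that
\[
\sum_{j\ge0}\theta_j^2\le1,\qquad\theta_j=0\ \text{ on }(0,s_j].
\]
For a profile $\theta$ and a measurable $\sigma\ge0$ on $(0,\infty)$ we define
\[
h_{\sigma,\theta}(t)=\big\|\,\sigma\,[\theta]_t\,\big\|_Y,\qquad0<t\le1.
\]
The \emph{diagonal} profile $\delta$ is given by $\delta_0=\chi_{(1,\infty)}$ and $\delta_j=\chi_{I_j}$, $j\ge1$.
\end{definition}

One may think of $\theta_j(s)$ as the share of the value $\sigma(s)$ that is spent on the frequency $2^j$. The support condition says that such an oscillation needs volume at least $s_j$.

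The function $h_{\sigma,\theta}$ increases, and $t^{-\kappa}h_{\sigma,\theta}(t)$ decreases. Countable convex combinations of profiles are profiles. So if $\gamma>0$ and profiles $\theta^\nu$, $\nu\in\mathbb Z$, are given, then a suitable multiple $\theta$ of $\sum2^{-\gamma|\nu|/2}\theta^\nu$ is a profile, and
\begin{equation}\label{mix}
\sum_\nu2^{-\gamma|\nu|}h_{\sigma,\theta^\nu}(t)\lesssim h_{\sigma,\theta}(t)\quad\text{for all $\sigma$ and $t$}.
\end{equation}

We can now state the main results. The constants in them depend only on $n$, $k$, $Y$, and on $G,\psi$ or $m$. Infinite values are allowed.

\begin{theorem}\label{thm-pot}
Let $Y$ satisfy \eqref{boyd} and let $G$ satisfy \eqref{G1}, \eqref{G2}.
\begin{enumerate}
\item For every $f\in L_1+L_\infty$ there is a profile $\theta$ such that, with $u=G*f$,
\[
t^\kappa\|u\|_Y+\omega_k(u;t^{1/n})_Y\lesssim h_{f^{**},\theta}(t),\qquad0<t\le1.
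\]
\item For every $\sigma\in\cM$ and every profile $\theta$ there is a function $f$ with $f^{**}\lesssim\sigma^{**}$ and
\[
h_{\sigma^{**},\theta}(t)\lesssim\omega_k(G*f;t^{1/n})_Y,\qquad0<t\le1.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-sob}
Let $Y$ satisfy \eqref{boyd}, and let $n\ge2$, $m\in\mathbb N$.
\begin{enumerate}
\item If $D^mu\in L_1+L_\infty$, there are $\sigma\in\cM$ with $\sigma^{**}\lesssim(D^mu)^{**}$ and a profile $\theta$ such that
\[
t^\kappa\|u\|_Y+\omega_k(u;t^{1/n})_Y\lesssim h_{\sigma,\theta}(t),\qquad0<t\le1.
\]
\item For every $\sigma\in\cM$ and every profile $\theta$ there is a function $u$ with $(D^mu)^{**}\lesssim\sigma^{**}$ and
\[
h_{\sigma,\theta}(t)\lesssim\omega_k(u;t^{1/n})_Y,\qquad0<t\le1.
\]
\end{enumerate}
\end{theorem}

In the language of \cite{BGH}, the cones of moduli of $H^G_E$ and of $W^mE$ are equivalent to the cones $\{h_{\sigma^{**},\theta}\}$ and $\{h_{\sigma,\theta}\}$, $\sigma\in\cM\cap E$, with constants independent of $E$. We postpone the proofs to Section~\ref{proofs} and first draw the consequences.

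\section{Embeddings into Calder\'on spaces}\label{emb}

\begin{theorem}\label{thm-emb}
Let $E$ be any RIS, let $X$ be a lattice, and let $Y$ and $G$ be as in Theorem~\ref{thm-pot}.
\begin{enumerate}
\item The embedding $H^G_E\hookrightarrow\Lambda^k(Y;X)$ holds if, and only if,
\begin{equation}\label{crit}
\|h_{\sigma^{**},\theta}\|_X\lesssim\|\sigma\|_E\quad\text{for all $\sigma\in\cM$ and all profiles $\theta$}.
\end{equation}
\item Let $H^G_E\hookrightarrow Y$. Then
\[
\|h\|_{X_0}=\inf\big\{\|\sigma\|_E:\ \sigma\in\cM,\ |h|\le h_{\sigma^{**},\theta}\text{ a.e.\ for some profile }\theta\big\}
\]
defines a lattice, and $H^G_E\hookrightarrow\Lambda^k(Y;X)$ if, and only if, $X_0\hookrightarrow X$. In particular, $\Lambda^k(Y;X_0)$ is the optimal Calder\'on space for $H^G_E$.
\item For $n\ge2$ both statements hold for $W^mE$, with $h_{\sigma,\theta}$ in place of $h_{\sigma^{**},\theta}$.
\end{enumerate}
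\end{theorem}

\begin{proof}
Part 2 of Theorem~\ref{thm-pot} shows that \eqref{crit} is necessary. Conversely, Part 1 and \eqref{crit} give
$\|t^\kappa\|_X\|u\|_Y+\|\omega_k(u;t^{1/n})_Y\|_X\lesssim\|f\|_E$, and $\|t^\kappa\|_X>0$.

If $H^G_E\hookrightarrow Y$, then Part 2 and $\omega_k(u;1)_Y\le2^k\|u\|_Y$ give $h_{\sigma^{**},\theta}(1)\lesssim\|\sigma\|_E$. Hence $\|h\|_{L_\infty}\lesssim\|h\|_{X_0}$. The quasi-triangle inequality follows from
$h_{\sigma,\theta}+h_{\sigma',\theta'}\le4h_{\sigma+\sigma',(\theta+\theta')/2}$.
By the definition of $X_0$, condition \eqref{crit} says exactly that $X_0\hookrightarrow X$. For $W^mE$ we use Theorem~\ref{thm-sob} in the same way.
\end{proof}

\begin{remark}\label{rem-B}
Suppose that $\psi(s)s^{-\kappa}$ is equivalent to an increasing function on $(0,1]$; for $W^mE$ this means $m\ge k$. Then $c_j(t)\lesssim c_i(t)$ for $j\ge i\ge0$, and so
\[
h_{\sigma,\theta}(t)\lesssim h_{\sigma,\delta}(t)\simeq\big\|\Omega(t,\min(s,1))\,\sigma(s)\big\|_Y .
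\]
Only the diagonal profile is needed in this case. For $Y=L_p$ and $m=k$ we obtain a criterion of the kind found in \cite{GNO2}, on $\rn$ and for all $k$ and $1<p<\infty$.
\end{remark}

\begin{remark}
Condition \eqref{boyd} excludes $L_\infty$, which is the subject of \cite{BGH}, and $L_1$. For potentials the latter case is simple. If $X$ has the Fatou property, then $H^G_E\hookrightarrow\Lambda^k(L_1;X)$ if, and only if, $E\hookrightarrow L_1$ and $\omega_k(G;t^{1/n})_{L_1}\in X$.

Sufficiency is Young's inequality. For necessity take a simple function $f$, and equimeasurable functions $f^\nu$ that are constant on finitely many cubes and vanish elsewhere. Let the diameters of the cubes tend to zero and their mutual distances to infinity. Then $\|F*f^\nu\|_1\to\|F\|_1\|f\|_1$ for $F\in C_c(\rn)$, and hence for all $F\in L_1$. It remains to take $F=G$ and $F=\Delta^k_yG$ and to use the Fatou property. Other metrics with a Boyd index $0$ or $1$ are not treated here.
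\end{remark}

\section{The description of the optimal Calder\'on space in $L_p$}\label{lp}

In this section $Y=L_p$, $1<p<\infty$, and $r=\max(2,p)$. We shall eliminate the profiles under either of the following conditions.
\begin{itemize}
\item[\textbf{(A)}] $\psi(s)$ and $s^\kappa/\psi(s)$ increase on $(0,1]$. Then we put $\psi_*=\psi$.
\item[\textbf{(B)}] $\psi(s)s^{-\kappa}$ is equivalent to an increasing function on $(0,1]$. Then we put $\psi_*(s)=\min(s,1)^\kappa$.
\end{itemize}
Since $\psi$ may be replaced by an equivalent function, this covers all Sobolev spaces and all kernels of power-logarithmic type, including the limiting orders $\alpha=0$ and $\alpha=k$.

\subsection{The inequality that describes the cone}

We use a standard discretization, cf.\ \cite{Jan,BK}. Let $U_0,U_1$ be positive, continuous and increasing on $(0,1]$. Put $t_0=1$ and
\[
t_{\nu+1}=\sup\{t<t_\nu:\ U_0(t)\le U_0(t_\nu)/2\ \text{ and }\ U_1(t)\le U_1(t_\nu)/2\}.
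\]
If the set is empty we put $t_{\nu+1}=0$ and stop. The intervals $J_\nu=(t_{\nu+1},t_\nu]$ form the \emph{partition of $(U_0,U_1)$}. On each of them one of the two functions varies by a factor at most $2$. Moreover,
\begin{equation}\label{geom}
U_i(s)\le2^{1-(\mu-\nu)}U_i(\tau)\qquad(s\in J_\mu,\ \tau\in J_\nu,\ s\le\tau,\ i=0,1).
\end{equation}
Let now $(J_\nu)$ be the partition of $(\psi_*,\,s^\kappa/\psi_*)$. For $0<t\le1$ define
\begin{align*}
\cH h(t)&=\psi_*(t)\Big(\sum_\nu\|h/\psi_*\|^r_{L_\infty(J_\nu\cap(t,1))}\Big)^{1/r},\\
\cK_\sigma(t)&=\Big\|\frac{\psi(s)}{\psi_*(s)}\,\psi_*(\min(s,t))\,\sigma(s)\Big\|_{L_p(0,\infty)} .
\end{align*}
Note that $|h|\le\cH h$ a.e., that $\cK_\sigma$ increases, and that $\cK_\sigma/\psi_*$ decreases.

\begin{theorem}\label{thm-lp}
Assume \textup{(A)} or \textup{(B)}, and let $\sigma\ge0$ be measurable. Then $\cH h_{\sigma,\theta}\lesssim\cK_\sigma$ for every profile $\theta$. Conversely, if $\cH h\le\cK_\sigma$, then there is a profile $\theta$ with $|h|\lesssim h_{\sigma,\theta}$ a.e.
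\end{theorem}

\begin{proof}
In case (B) the partition has one interval, so $\cH h_{\sigma,\theta}\le h_{\sigma,\theta}$. Also $\cK_\sigma\simeq h_{\sigma,\delta}$, and both claims follow from Remark~\ref{rem-B}.

Assume (A). If $\cK_\sigma(1)=\infty$, then $\cK_\sigma$ and $h_{\sigma,\delta}$ are identically infinite, so we may exclude this. We have $\cK_\sigma\simeq\psi(D+B)$ and $\cK_\sigma\le\psi(D+B)$, where
\[
D(t)=\psi(t)^{-1}\|\psi\sigma\chi_{(0,t)}\|_p,\qquad B(t)=\|\sigma\chi_{(t,\infty)}\|_p .
\]

\step1 We prove the inequality. Let $s_j\in J_{\nu(j)}$. By \eqref{geom}, $c_j(\tau)\le2^{1-|\nu-\nu(j)|}\psi(\tau)$ for $\tau\in J_\nu$. For such $\tau$, therefore,
\[
[\theta]_\tau\le\psi(\tau)F_\nu,\qquad F_\nu^2=\sum_j4^{1-|\nu-\nu(j)|}\theta_j^2,\qquad\sum_\nu F_\nu^2\lesssim1 .
\]
The support condition also gives $[\theta]_\tau(s)\le\psi(s)$. We use the second bound for $s\le t$ and the first for $s>t$, and get
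\[
\frac{h_{\sigma,\theta}(\tau)}{\psi(\tau)}\le\frac{\psi(t)}{\psi(\tau)}D(t)+\|\sigma F_\nu\chi_{(t,\infty)}\|_p,\qquad\tau\in J_\nu\cap(t,1).
\]
Take the supremum over $\tau$ and the $\ell_r$ norm over $\nu$. The first term contributes $\lesssim D(t)$ by \eqref{geom}. The second contributes $\lesssim B(t)$, because $L_p(\ell_2)\hookrightarrow\ell_r(L_p)$.

\step2 Let $\cH h\le\cK_\sigma$ and $\cT=\{t\in(0,1):D(t)<B(t)\}$. Almost everywhere outside $\cT$ we have $|h|\le2\psi D\lesssim h_{\sigma,\delta}$. Since profiles can be averaged, it suffices to dominate $h$ on $\cT$. For $\ell\in\mathbb Z$ put
\[
\cT_\ell=\{t\in\cT:2^\ell<B(t)\le2^{\ell+1}\},\qquad a_{\ell\nu}=\|h/\psi\|_{L_\infty(\cT_\ell\cap J_\nu)} .
\]
On $\cT_\ell$ we have $\cH h/\psi\le2^{\ell+2}$. Letting $t$ tend to $\inf\cT_\ell$ gives
\begin{equation}\label{alnu}
\Big(\sum_\nu a_{\ell\nu}^r\Big)^{1/r}\le2^{\ell+2}.
\end{equation}
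For every $\ell$ with $2^\ell<B(0+)$ choose $\tau_\ell$ with $B(\tau_\ell)=2^\ell$. Then $\cT_\ell\subset(0,\tau_\ell)$. The intervals $S_\ell=(\tau_\ell,\tau_{\ell-1}]$ are disjoint, and $\int_{S_\ell}\sigma^p\ge2^{\ell p-1}$.

Suppose that $\cT_\ell\cap J_\nu\ne\emptyset$. If $\psi$ varies by a factor at most $2$ on $J_\nu$, put $y=t_{\nu+1}$; this is positive since $\psi(0+)=0$. Otherwise $s^\kappa/\psi$ varies by a factor at most $2$, and we put $y=\min(t_\nu,\tau_\ell)$. In both cases $y\le\tau_\ell$ and $\Omega(\tau,y)\simeq\psi(\tau)$ on $J_\nu\cap(0,\tau_\ell)$. Choose $j=j(\ell,\nu)\ge0$ with $s_j\le y<2^ns_j$. Then $S_\ell\subset(s_j,\infty)$, and
\begin{equation}\label{cjpsi}
c_{j(\ell,\nu)}(\tau)\simeq\psi(\tau),\qquad\tau\in\cT_\ell\cap J_\nu .
\end{equation}

\step3 We define $\theta$ on each $S_\ell$, and set $\theta=0$ elsewhere. If $p\le2$, let
\[
\theta_j=2^{-\ell-2}\Big(\sum_{\nu:\,j(\ell,\nu)=j}a_{\ell\nu}^2\Big)^{1/2}\quad\text{on }S_\ell .
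\]
If $p>2$, choose disjoint intervals $S_{\ell\nu}\subset S_\ell$ with $\int_{S_{\ell\nu}}\sigma^p=2^{-2p-1}a_{\ell\nu}^p$. On $S_{\ell\nu}$ let $\theta$ be the unit vector with index $j(\ell,\nu)$, and let $\theta=0$ on the rest of $S_\ell$. By \eqref{alnu}, each construction is possible and yields a profile with $\|\sigma\theta_{j(\ell,\nu)}\|_p\gtrsim a_{\ell\nu}$. Now \eqref{cjpsi} gives $h_{\sigma,\theta}\gtrsim\psi\,a_{\ell\nu}\ge|h|$ a.e.\ on $\cT_\ell\cap J_\nu$.
\end{proof}

Together with Theorem~\ref{thm-emb} this yields the following.

\begin{corollary}\label{cor-lp}
Assume \textup{(A)} or \textup{(B)}, and let $E$ be any RIS. If $H^G_E\hookrightarrow L_p$, then its optimal Calder\'on space $\Lambda^k(L_p;X_0)$ is given by
\[
\|h\|_{X_0}\simeq\inf\{\|\sigma\|_E:\ \sigma\in\cM,\ \cH h\le\cK_{\sigma^{**}}\}.
\]
For $W^mE\hookrightarrow L_p$, $n\ge2$, the same holds with $\cK_\sigma$ in place of $\cK_{\sigma^{**}}$.
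\end{corollary}

\subsection{The case $E=\Lambda_q(v)$}

Let $1\le q<\infty$, and suppose that $\|f\|_E=(\int_0^\infty(f^*)^qv)^{1/q}$ is equivalent to the norm of an RIS. For potentials we also assume $\|\sigma^{**}\|_E\lesssim\|\sigma\|_E$, which is automatic if $q>1$, see \cite{Sa}. Put
\[
\Psi(t)=\sup\{\cK_\sigma(t):\sigma\in\cM,\ \|\sigma\|_E\le1\}.
\]
By Theorems~\ref{thm-pot} and \ref{thm-sob} with $t=1$, the embedding into $L_p$ is equivalent to $\Psi(1)<\infty$. In that case $\int_0^\infty v=\infty$, and $\Psi$ is given by the known formulas for embeddings of Lorentz spaces \cite{Sa,CPSS}:
\begin{equation}\label{saw}
\Psi(t)\simeq\begin{cases}\sup_{s>0}W_t(s)^{1/p}V(s)^{-1/q},&q\le p,\\[1mm]
\big(\int_0^\infty(W_t/V)^{\varrho/p}\,v\big)^{1/\varrho},&q>p,\ \ \frac1\varrho=\frac1p-\frac1q .\end{cases}
\end{equation}
Here $V(s)=\int_0^sv$ and $W_t(s)=\cK_{\chi_{(0,s)}}(t)^p$. The functions $\Psi$ and $\psi_*/\Psi$ are continuous and increasing. Below, $\Psi$ may be replaced by any equivalent function with these properties.

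\begin{theorem}\label{thm-lor}
Assume \textup{(A)} or \textup{(B)}, $\Psi(1)<\infty$ and $\Psi(0+)=0$. Let $\Gamma_\mu=(y_{\mu+1},y_\mu]$ be the partition of $(\Psi,\psi_*/\Psi)$. Then the optimal lattice for $H^G_E$, and for $W^mE$ if $n\ge2$, has the norm
\[
\|h\|_{X_0}\simeq\Big(\sum_\mu\sup_{t\in\Gamma_\mu}\Big(\frac{\cH h(t)}{\Psi(t)}\Big)^q\Big)^{1/q}.
\]
\end{theorem}

\begin{proof}
By the assumption on $\sigma^{**}$, in both cases $\|h\|_{X_0}\simeq\inf\{\|\sigma\|_E:\cH h\le\cK_\sigma\}$. Put $\lambda_\mu=\sup_{\Gamma_\mu}\cH h/\Psi$.

\step1 If $\Psi$ varies by a factor at most $2$ on $\Gamma_\mu$, put $z_\mu=y_{\mu+1}>0$. Otherwise put $z_\mu=y_\mu$. Choose $\sigma_\mu\in\cM$ with $\|\sigma_\mu\|_E=1$ and $\cK_{\sigma_\mu}(z_\mu)\gtrsim\Psi(z_\mu)$. The monotonicity of $\cK_{\sigma_\mu}$ and of $\cK_{\sigma_\mu}/\psi_*$ gives $\cK_{\sigma_\mu}\gtrsim\Psi$ on $\Gamma_\mu$. So $\sigma=\sup_\mu\lambda_\mu\sigma_\mu$ satisfies $\cH h\lesssim\cK_\sigma$ and $\|\sigma\|_E^q\le\sum\lambda_\mu^q$.

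\step2 Conversely, let $\cH h\le\cK_\sigma$. We cut $\sigma$ into the decreasing layers
\[
\sigma_0(s)=\sigma(\max(s,y_1)),\qquad\sigma_\mu(s)=\sigma(\max(s,y_{\mu+1}))-\sigma(\max(s,y_\mu)),\quad\mu\ge1.
\]
Then $\sum\sigma_\mu=\sigma$ and $\sum\|\sigma_\mu\|_E^q\le\|\sigma\|^q_E$. Let $t\in\Gamma_\nu$.

If $\mu>\nu$, then $\sigma_\mu$ vanishes beyond $y_\mu$. Hence $\cK_{\sigma_\mu}(t)=\cK_{\sigma_\mu}(y_\mu)\lesssim\Psi(y_\mu)\|\sigma_\mu\|_E$.

If $\mu<\nu$, put $y=y_{\mu+1}$. On $(0,y)$ the layer $\sigma_\mu$ is constant and $\psi/\psi_*$ is equivalent to an increasing function. Hence
\[
\frac{\cK_{\sigma_\mu}(t)}{\psi_*(t)}\le\Big\|\frac\psi{\psi_*}\sigma_\mu\Big\|_p\lesssim\Big\|\frac\psi{\psi_*}\sigma_\mu\chi_{(y/2,\infty)}\Big\|_p\lesssim\frac{\cK_{\sigma_\mu}(y)}{\psi_*(y)}\lesssim\frac{\Psi(y)}{\psi_*(y)}\|\sigma_\mu\|_E .
\]
By \eqref{geom} we get $\cK_{\sigma_\mu}(t)\lesssim2^{-|\mu-\nu|}\Psi(t)\|\sigma_\mu\|_E$ in both cases, and trivially also for $\mu=\nu$. Thus $\lambda_\nu\lesssim\sum_\mu2^{-|\mu-\nu|}\|\sigma_\mu\|_E$, and Young's inequality gives $\|\lambda\|_{\ell_q}\lesssim\|\sigma\|_E$.
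\end{proof}

\section{Construction of the covering functions}\label{proofs}

We return to a general metric $Y$ and prove Theorems~\ref{thm-pot} and \ref{thm-sob}.

\subsection{Some preparation: square functions}

Let $\phi\in C_c^\infty(\rn)$ equal $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put $\phi_l(\xi)=\phi(2^{-l}\xi)-\phi(2^{1-l}\xi)$ and $P_l=\phi_l(D)$, $l\in\mathbb Z$. We write $f_0=\phi(D)f$ and $f_j=P_jf$, $j\ge1$.

Call a family of smooth symbols $b_l$ \emph{uniform} if $b_l$ is supported in $\{2^{l-2}\le|\xi|\le2^{l+2}\}$ and $|\partial^\beta b_l|\le C_\beta2^{-l|\beta|}$. If only indices $l\ge0$ occur, $b_0$ may be supported in $\{|\xi|\le4\}$. For uniform families and for the Hardy--Littlewood maximal operator $M$,
\begin{equation}\label{LP}
\begin{gathered}
\|(b_l(D)g)\|_{Y(\ell_2)}\lesssim\|g\|_Y,\qquad\Big\|\sum b_l(D)g_l\Big\|_Y\lesssim\|(g_l)\|_{Y(\ell_2)},\\
\|(Mg_l)\|_{Y(\ell_2)}\lesssim\|(g_l)\|_{Y(\ell_2)} .
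\end{gathered}
\end{equation}
These are the Littlewood--Paley and Fefferman--Stein inequalities. They pass from $L_p$, $1<p<\infty$, to every $Y$ with \eqref{boyd}; see \cite[Ch.~3]{BS} and \cite[Ch.~4]{CMP}.

Fix $N\in\mathbb N$ such that $c_j(t)\lesssim2^{(N-1)|j-l|}c_l(t)$ for all $j,l\in\mathbb Z$ and all $t$. A \emph{test function} is an $\eta\in C_c^\infty(\rn)$ whose moments of order less than $N$ vanish. For a dyadic cube $Q=2^{-j}(z+[0,1)^n)$, $j\ge0$, put $\eta_Q(x)=\eta(2^jx-z)$ and
\[
T^\eta_jf=\frac1{|Q|}\Big|\int f\eta_Q\Big|\quad\text{on }Q,\qquad T^\eta f=(T_j^\eta f)_{j\ge0}.
\]

\begin{lemma}\label{lem-LP}
Let $u,f\in L_1+L_\infty$ and $0<t\le1$.
\begin{enumerate}
\item[(a)] If $u=G*f$, where $G\in L_1$ satisfies \eqref{G1}, then
\[
t^\kappa\|u\|_Y+\omega_k(u;t^{1/n})_Y\lesssim\|[(f_j)]_t\|_Y .
\]
\item[(b)] If $f=a(D)u$, where $|\partial^\beta a(\xi)|\le C_\beta\psi(|\xi|^{-n})^{-1}(1+|\xi|)^{-|\beta|}$, and if $\eta$ is a test function, then
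\[
\|[T^\eta f]_t\|_Y\lesssim\omega_k(u;t^{1/n})_Y .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\tau=t^{1/n}$ and $c_j=c_j(t)$.

(a) Let $(\tilde\phi_j)_{j\ge0}$ be a uniform family with $\tilde\phi_j=1$ near the spectrum of $f_j$. For $|y|\le\tau$ the symbols
\[
c_j^{-1}(e^{\mathrm iy\cdot\xi}-1)^k\widehat G\tilde\phi_j\quad(2^j\tau\le1),\qquad c_j^{-1}\widehat G\tilde\phi_j\quad(2^j\tau>1)
\]
form uniform families. We apply the second inequality in \eqref{LP} to the functions $c_jf_j$. For the second family we also use that $\Delta_y^k$ has norm at most $2^k$ on $Y$. This bounds $\|\Delta^k_yu\|_Y$. The family $t^\kappa c_j^{-1}\widehat G\tilde\phi_j$ bounds $t^\kappa\|u\|_Y$.

(b) Put $u^0=\int\Delta^k_{\tau y}u\;\check\phi(y)\dint y$. For $1\le\nu\le n$ let $u^\nu$ be the $k$-th difference of $u$ in the variable $x_\nu$ with step $\tau/4$. Its symbol is $e_\nu(\xi)=(e^{\mathrm i\tau\xi_\nu/4}-1)^k$. Since $\omega_k(u;\tau|y|)_Y\le(1+|y|)^k\omega_k(u;\tau)_Y$, each of $u^0,\dots,u^n$ has $Y$-norm $\lesssim\omega_k(u;\tau)_Y$.

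The symbol of $u\mapsto u^0$ equals $(-1)^k$ for $\tau|\xi|\ge2$. If $2^l\tau<4$, then $\sum_\mu|e_\mu|^2\simeq(2^l\tau)^{2k}$ on the support of $\phi_l$. Thus
\[
c_lP_lf=\begin{cases}(-1)^k(c_la\phi_l)(D)u^0,&2^l\tau\ge4,\\[1mm]
\displaystyle\sum_{\nu=1}^n\Big(\frac{c_la\phi_l\overline{e_\nu}}{\sum_\mu|e_\mu|^2}\Big)(D)u^\nu,&2^l\tau<4 .\end{cases}
\]
All these families of symbols are uniform. By \eqref{LP},
\[
\|(c_lP_lf)_{l\in\mathbb Z}\|_{Y(\ell_2)}\lesssim\omega_k(u;\tau)_Y .
\]

Let $\tilde P_l$ be a slightly wider annular multiplier with even symbol and $\tilde P_lP_l=P_l$. Let $Q$ have side $2^{-j}$ and contain $x$. We use the vanishing moments of $\eta$ if $l\le j$, and those of the kernel of $\tilde P_l$ if $l>j$. With $i=\min(j,l)$ this gives
\[
|Q|^{-1}|\tilde P_l\eta_Q(y)|\lesssim2^{-N|j-l|}\,2^{in}(1+2^i|y-x|)^{-n-1}.
\]
The same bound holds for $P_l$, so $\eta_Q=\sum_lP_l\eta_Q$ in $L_1\cap L_\infty$. Therefore $c_jT_j^\eta f\lesssim\sum_l2^{-|j-l|}M(c_lP_lf)$. Young's inequality and \eqref{LP} complete the proof.
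\end{proof}

\subsection{From functions to profiles}

Fix $p_1>2/\ve$ and $1<p_0<(1-\ve/2)^{-1}$, with $p_0<n/(n-1)$ if $n\ge2$. The next lemma rearranges a whole family of functions by one map that does not depend on $t$. The summation over dilations at its end follows the proof of Boyd's interpolation theorem.

\begin{lemma}\label{lem-up}
For $i\in\mathbb Z$ let $g^i=(g_j^i)_{j\ge0}$ be a sequence of non-negative measurable functions on $\rn$, with $g^i_j=0$ for $j<i$. Suppose that its $\ell_2$ norm $|g^i|$ satisfies
\[
\big\||g^i|\big\|_p\le A_is_i^{1/p}\quad\text{for }p=p_0,\,p_1 .
\]
Put $A=\sum_iA_i\chi_{I_i}$. Then there is a profile $\theta$ such that $\|[\sum_ig^i]_t\|_Y\lesssim h_{A,\theta}(t)$ for all $t$.
\end{lemma}

\begin{proof}
Let $\rho(y)=\min(y^{-\ve/2},y^{\ve/2-1})$ and
\[
\Xi_l=\bigcup_i\{x:|g^i(x)|>A_i\,\rho(s_l/s_i)\},\qquad l\in\mathbb Z .
\]
These sets decrease with $l$. By Chebyshev's inequality,
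\[
|\Xi_l|\le\sum_{i\le l}s_i(s_l/s_i)^{p_1\ve/2}+\sum_{i>l}s_i(s_l/s_i)^{p_0(1-\ve/2)}\le C_0s_l .
\]
Up to a null set, the shells $\Xi_l\setminus\Xi_{l+1}$ cover the set where some $g^i$ is non-zero.

We identify the $l$-th shell, by a measure preserving map, with a subinterval of $(C_0s_l,C_0s_{l-1}]$. We transfer all $g^i$ by these maps and extend them by zero. This yields functions $\tilde g^i$ on $(0,\infty)$ such that $[\sum\tilde g^i]_t$ and $[\sum g^i]_t$ are equimeasurable for every $t$. On the $l$-th shell $|g^i|\le A_i\rho(s_{l+1}/s_i)$ for all $i$. Hence
\[
|\tilde g^i(s)|\le C_1A_i\,\rho(s/s_i),\qquad s>0,\ i\in\mathbb Z .
\]
For $\nu\in\mathbb Z$ define
\[
\theta^\nu(s)=\frac{\tilde g^i(2^{\nu n}s)}{C_1A_i\,\rho(2^{\nu n})},\qquad s\in I_i ,
\]
with $0/0=0$. Then $|\theta^\nu|\le1$. On $I_i$ only components $j\ge i$ occur, and for these $s>s_i\ge s_j$. So $\theta^\nu$ is a profile. By construction,
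\[
\sum_i\tilde g^i(s)=C_1\sum_\nu\rho(2^{\nu n})\,(A\theta^\nu)(2^{-\nu n}s).
\]
By \eqref{boyd} we obtain $\|[\sum\tilde g^i]_t\|_Y\lesssim\sum_\nu2^{-|\nu|n\ve/2}h_{A,\theta^\nu}(t)$. It remains to apply \eqref{mix}.
\end{proof}

For Sobolev functions we need three known results.
\begin{itemize}
\item[(S1)] A function $u$ lies in $W^m_1+W^m_\infty$ exactly when $D^mu\in L_1+L_\infty$, and $K(s,u;W^m_1,W^m_\infty)\simeq\int_0^s(D^mu)^*$; see \cite{DS,CM}.
\item[(S2)] $K$-divisibility \cite[Sect.~3.2]{BK}. Suppose that in a Banach couple $K(\cdot,u)\le\sum\varphi_i$, where the $\varphi_i\ge0$ are concave and $\sum\varphi_i(1)<\infty$. Then $u=\sum u^i$ in the sum space, with $K(\cdot,u^i)\le C\varphi_i$ and an absolute constant $C$.
\item[(S3)] Kolyada's embedding \cite{Ko,Ko2}. For $n\ge2$ and $1<p<n/(n-1)$ one has $W^1_1(\rn)\hookrightarrow B^{1-n/p'}_{p,1}(\rn)$.
\end{itemize}

\begin{proof}[Proof of Part 1 of Theorems~\ref{thm-pot} and \ref{thm-sob}]
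Let $F=f$ in the first theorem and $F=(\partial^\beta u)_{|\beta|\le m}$ in the second. In the second case $u=\sum_{|\beta|\le m} G_\beta*\partial^\beta u$, where
\[
\widehat G_\beta(\xi)=(-\mathrm i\xi)^\beta\Big/\sum_{|\gamma|\le m}\xi^{2\gamma}.
\]
These kernels are integrable and satisfy \eqref{G1}. So in both cases Lemma~\ref{lem-LP}(a) leaves us to estimate $\|[(|F_j|)]_t\|_Y$. Put $\sigma=|F|^*$. If $\sigma(\infty)>0$, then $h_{\sigma,\delta}\equiv\infty$ and there is nothing to prove. Let $\sigma(\infty)=0$.

\step1 Put $\lambda_i=\sigma(s_{i+1})-\sigma(s_i)$, $i\in\mathbb Z$. The function $\sum\lambda_i\chi_{(0,s_i]}(s)$ lies between $\sigma(s)$ and $\sigma(2^{-n}s)$. Hence
\begin{equation}\label{lam}
\sum_i\lambda_i\min(s,s_i)\simeq s\,\sigma^{**}(s).
\end{equation}
We claim that $F=\sum F^i$ in $L_1+L_\infty$, with
\[
\|F^i\|_1\lesssim\lambda_is_i,\qquad\|F^i\|_\infty\lesssim\lambda_i .
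\]
For potentials take $F^i=\operatorname{sgn}f\cdot(\min(|f|,\sigma(s_{i+1}))-\sigma(s_i))_+$. For Sobolev functions apply (S1) and (S2) with $\varphi_i(s)=C\lambda_i\min(s,s_i)$, and put $F^i=(\partial^\beta u^i)_{|\beta|\le m}$. The bounds then follow from (S1) as $s\to\infty$ and $s\to0$.

\step2 For $0\le j<i$ put $\gamma_{ij}=s_j^{-1/p_0}\|F^i_j\|_{p_0}$. Bernstein's inequality gives $\|F^i_j\|_{p_1}\lesssim\gamma_{ij}s_j^{1/p_1}$, and Young's inequality gives
\begin{equation}\label{gam1}
s_j\gamma_{ij}\lesssim\lambda_is_i .
\end{equation}
In the Sobolev case we apply (S3) to the derivatives of $u^i$ of order less than $m$. Since $s_j\gamma_{ij}=2^{-jn/p_0'}\|F^i_j\|_{p_0}$, this improves \eqref{gam1} to
\begin{equation}\label{gam2}
\sum_{0\le j<i}s_j\gamma_{ij}\lesssim\lambda_is_i .
\end{equation}
For $j\ge0$ define
\[
g^i_j=0\quad(j<i),\qquad g^j_j=\sum_{i\ge j}|F_j^i|,\qquad g^i_j=|F^i_j|\quad(j>i).
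\]
Then $|F_j|\le\sum_ig^i_j$. By the Littlewood--Paley inequality in $L_{p_0}$ and $L_{p_1}$, Lemma~\ref{lem-up} applies with
\[
A_j=C\Big(\lambda_j+\sum_{i>j}\gamma_{ij}\Big),\qquad j\in\mathbb Z,
\]
where the sum is absent for $j<0$. We obtain a profile $\theta$ with $\|[(|F_j|)]_t\|_Y\lesssim h_{A,\theta}(t)$.

\step3 By \eqref{gam1} and \eqref{lam}, $A_j\lesssim s_j^{-1}\sum_{i\ge j}\lambda_is_i\lesssim\sigma^{**}(s_j)$. So $A\lesssim\sigma^{**}$, which proves the claim for potentials.

In the Sobolev case $A\le\tilde\sigma:=\sum_jA_j\chi_{(0,s_{j-1}]}$. The decreasing function $\tilde\sigma$ is a constant multiple of the sum over $i$ of
\[
\lambda_i\chi_{(0,s_{i-1}]}+\sum_{0\le j<i}\gamma_{ij}\chi_{(0,s_{j-1}]} .
\]
By \eqref{gam2}, this function has $L_1$ norm $\lesssim\lambda_is_i$ and $L_\infty$ norm $\lesssim\lambda_i$. Now \eqref{lam} gives $\tilde\sigma^{**}\lesssim\sigma^{**}$, so $\tilde\sigma$ and $\theta$ are as required.
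\end{proof}

\subsection{From profiles to functions}

There are two obstacles. A profile is merely measurable, whereas an oscillation of frequency $2^j$ cannot change its amplitude on smaller scales. Also, $E$ may be close to $L_\infty$, so that a lacunary sum is too large. We overcome the first by a regularization that leaves only $3^d$ possible patterns after $d$ steps. For the second we use a martingale form of the Riesz products of Salem and Zygmund \cite{SZ}.

Let $\mathbf r_j(y)=\operatorname{sgn}\sin(2^{j+1}\pi y)$. Since $\mathbf r_0$ is not a polynomial on $(0,1)$, we can fix a test function $\eta$ supported in $(0,1)^n$ with $\int\eta(x)\mathbf r_0(x_1)\dint x=1$.

\begin{lemma}\label{lem-low}
Let $m\in\mathbb N_0$, $\sigma\in\cM$, and let $\theta$ be a profile. There is a function $g$, vanishing on $[-2,2]^n$, such that $(D^mg)^{**}\lesssim\sigma^{**}$ and
\[
h_{\sigma,\theta}(t)\lesssim\|[T^\eta f]_t\|_Y,\qquad0<t\le1,
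\]
for every $f$ that coincides with $\partial_1^mg$ outside $[0,1]^n$.
\end{lemma}

\begin{proof}
We cut each $I_i$, $i\ge1$, into $2^n-1$ intervals of length $s_i$, and $(1,\infty)$ into intervals of length $s_0=1$. Call these intervals cells. On a cell $I=(a_I,a_I+s_i]$ we have
\[
\theta_j=0\quad(j<i),\qquad\sigma(s)\le\sigma(a_I)\le\sigma(s/2).
\]
In Steps 1--3 the cell is fixed. The integer $L\ge3$ will be chosen in Step 3, depending only on $\eta$.

\step1 For $s\in I$ and $d\in\mathbb N_0$ let
\[
\Theta_d(s)=\Big(\sum_{i+dL\le j<i+(d+1)L}\theta_j(s)^2\Big)^{1/2}.
\]
Let $\gamma_d(s)$ be the least integer power of $2$ that is not smaller than
\[
\max\Big(2^{-d},\ \sup_{e\ge0}2^{-|d-e|}\Theta_e(s)\Big).
\]
Then
\[
\gamma_0=1,\qquad\frac{\gamma_{d+1}}{\gamma_d}\in\Big\{\frac12,1,2\Big\},\qquad\Theta_d\le\gamma_d,\qquad\sum_d\gamma_d^2\le4\Big(\frac43+\frac53\Big)=12 .
\]
For a word $w=(w_0,\dots,w_d)$ let $p_w|I|$ be the measure of the set of $s\in I$ with $(\gamma_0(s),\dots,\gamma_d(s))=w$. We keep only words with $p_w>0$. Each of them has at most three continuations $w'$ by one letter, and $\sum p_{w'}=p_w$.

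\step2 To each word $w=(w_0,\dots,w_d)$ we assign a set $Z_w\subset[0,2)$, which is a union of $\lceil2^{dL}p_w\rceil+1$ dyadic intervals of length $2^{-dL}$. We require that the sets of the continuations of $w$ be disjoint subsets of $Z_w$.

For $d=0$ take $Z_w=[0,2)$. In the induction step the continuations need at most $2^{(d+1)L}p_w+6$ intervals of length $2^{-(d+1)L}$. The set $Z_w$ contains at least $2^{(d+1)L}p_w+2^L$ of them, so the choice is possible. Note that $|Z_w|\ge p_w$.

Put $a_d=w_d$ on $Z_w$, for all words with $d+1$ letters, and $a_d=0$ elsewhere. Then $a_d$ is constant on dyadic intervals of length $2^{-dL}$, and
\[
\sum_da_d^2\le12,\qquad a_e\le2^{e-d}a_d\quad(e\ge d).
\]

\step3 Let
\[
B_d=\chi_{[0,2)}\prod_{e<d}(1+\mathrm i\,a_e\mathbf r_{eL}).
\]
On $[0,2)$ we have $1\le|B_d|\le\exp(6)$. The function $B_d$ is constant on dyadic intervals of length $2^{-dL}$, and $B_{d+1}-B_d=\mathrm i\,a_dB_d\mathbf r_{dL}$. So $(B_d)$ is a bounded martingale, and it converges in $L_2$ to a function $b$ with $|b|\le\exp(6)$.

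Let $Q\subset[0,2)\times[0,1)^{n-1}$ be a dyadic cube of side $2^{-dL}$. We regard functions of $x_1$ as functions on $\rn$. Since $\eta_Q$ is supported in $Q$ and has mean zero,
\[
\frac1{|Q|}\int b\,\eta_Q=\mathrm i\sum_{e\ge d}\frac1{|Q|}\int a_eB_e\mathbf r_{eL}\,\eta_Q .
\]
The term $e=d$ has modulus $a_d|B_d|\ge a_d$. Let $e>d$. On each dyadic subcube of side $2^{-eL}$ the function $a_eB_e$ is constant, $\mathbf r_{eL}$ has mean zero, and $\eta_Q$ oscillates by at most $C_\eta2^{-(e-d)L}$. So the $e$-th term is at most $C_\eta\exp(6)\,2^{(e-d)(1-L)}a_d$ in modulus. We fix $L$ so large that these bounds add up to at most $a_d/2$. Then
\begin{equation}\label{coef}
\frac1{|Q|}\Big|\int b\,\eta_Q\Big|\ge\frac{a_d}2\quad\text{on }Q .
\end{equation}

\step4 Let $U_I$ be the $m$-fold primitive of $b$, taken from $0$. Let $\zeta\in C_c^\infty((-1,3)^n)$ equal $1$ on $[0,2]^n$. Choose distinct points $z_I\in4\mathbb Z^n$ with first coordinate at least $4$, and put
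\[
g(x)=\sum_I\sigma(a_I)\,2^{-im}(\zeta U_I)\big(2^i(x-z_I)\big),\qquad|I|=s_i .
\]
The terms have disjoint supports, which avoid $[-2,2]^n$. The support of the $I$-th term has measure at most $4^n|I|$, and there $D^mg\lesssim\sigma(a_I)$. Therefore $(D^mg)^*(s)\lesssim\sigma(2^{-2n-1}s)$, and so $(D^mg)^{**}\lesssim\sigma^{**}$.

On the box $\Pi_I=z_I+2^{-i}([0,2)\times[0,1)^{n-1})$ the function $f$ is a rescaled copy of $\sigma(a_I)b$. Consider a word $w=(w_0,\dots,w_D)$ of the cell $I$. The part of $\Pi_I$ that corresponds to $Z_w$ has measure at least $p_w|I|$. On it, by \eqref{coef},
\[
[T^\eta f]_t^2\ge\frac14\,\sigma(a_I)^2\sum_{d\le D}c_{i+dL}(t)^2w_d^2 .
\]
The part of $I$ that corresponds to $w$ has measure $p_w|I|$. On it
\[
\sigma^2\sum_{j<i+(D+1)L}c_j(t)^2\theta_j^2\lesssim\sigma(a_I)^2\sum_{d\le D}c_{i+dL}(t)^2w_d^2 .
\]
We sum over the words with $D+1$ letters and let $D\to\infty$. For all $\lambda>0$ and all $t$ this gives
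\[
|\{s\in I:\sigma[\theta]_t>C\lambda\}|\le|\{x\in\Pi_I:[T^\eta f]_t>\lambda\}| .
\]
Summation over the cells finishes the proof.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm-sob}]
Take $u=g$ from Lemma~\ref{lem-low}, and apply Lemma~\ref{lem-LP}(b) with $a(\xi)=(\mathrm i\xi_1)^m$.
\end{proof}

\begin{proof}[Proof of Part 2 of Theorem~\ref{thm-pot}]
We first remove the double star, and then add a point singularity.

\step1 For $s>s_j$,
\[
\sigma^{**}(s)=\frac{s_j}s\sigma^{**}(s_j)+\frac1s\int_{s_j}^s\sigma
\le\frac{s_j}s\sigma^{**}(s_j)+\sum_{\nu\ge0:\ 2^{-\nu}s>s_j}2^{-\nu}\sigma(2^{-\nu-1}s).
\]
Put $\sigma_1=\sigma(\cdot/2)$ and $\theta^\nu_j(s)=\theta_j(2^\nu s)\chi_{(s_j,\infty)}(s)$. Each $\theta^\nu$ is a profile. Let
\[
R_t=\sum_{j\ge0}c_j(t)\,\sigma^{**}(s_j)\,\chi_{I_{j+1}} .
\]
Since $|I_{j+1}|\ge s_j/2$, we obtain
\[
(\sigma^{**}[\theta]_t)(s)\le\frac2s\int_0^sR_t+\sum_{\nu\ge0}2^{-\nu}(\sigma_1[\theta^\nu]_t)(2^{-\nu}s).
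\]
By Hardy's inequality, \eqref{boyd} and \eqref{mix}, there is a profile $\bar\theta$ such that
\begin{equation}\label{split}
h_{\sigma^{**},\theta}(t)\lesssim\|R_t\|_Y+h_{\sigma_1,\bar\theta}(t),\qquad0<t\le1 .
\end{equation}

\step2 Let $g$ be given by Lemma~\ref{lem-low} for $m=0$, $\sigma_1$ and $\bar\theta$. Put
\[
f(x)=g(x)+\sigma\big(\max_\nu x_\nu^n\big)\chi_{(0,1)^n}(x).
\]
The second term has the rearrangement $\sigma\chi_{(0,1)}$, so $f^{**}\lesssim\sigma^{**}$. Lemma~\ref{lem-low} and Lemma~\ref{lem-LP}(b), with $a=1/\widehat G$, give $h_{\sigma_1,\bar\theta}(t)\lesssim\omega_k(G*f;t^{1/n})_Y$.

For the other term in \eqref{split}, choose a test function $\eta'$ supported in $[-2,2]^n$ that equals $1$ on $[0,1]^n$ and is non-negative on $[0,\infty)^n$. This is possible, since the moments can be corrected inside $(-2,-1)^n$. On $Q_j=[0,2^{-j})^n$ we then have
\[
T^{\eta'}_jf\ge s_j^{-1}\int_{Q_j}f=\sigma^{**}(s_j).
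\]
So $[T^{\eta'}f]_t\ge c_j(t)\sigma^{**}(s_j)$ on $Q_j\setminus Q_{j+1}$, a set of measure $|I_{j+1}|$. Hence $\|R_t\|_Y\le\|[T^{\eta'}f]_t\|_Y\lesssim\omega_k(G*f;t^{1/n})_Y$, again by Lemma~\ref{lem-LP}(b).
\end{proof}

\section{Some explicit descriptions}\label{ex}

Let $\psi(s)=\min(s,1)^{\alpha/n}$ with $0<\alpha<k$. Thus we deal with classical Bessel potentials, or with $W^mE$ for $m=\alpha$ and $n\ge2$. In the first three examples $Y=L_p$, $1<p<\infty$, and $r=\max(2,p)$. The partition $(J_\nu)$ is geometric. So if $h$ increases and $h(2t)\lesssim h(t)$, then
\[
\cH h(t)\simeq t^{\alpha/n}\Big(\int_{t/2}^1(\tau^{-\alpha/n}h(\tau))^r\frac{\dint\tau}\tau\Big)^{1/r},\qquad0<t<1 .
\]
With Theorems~\ref{thm-pot} and \ref{thm-lp} this gives \eqref{intro} and its converse.

\begin{example}
Let $E=L_{p_0,q}$ with $1<p_0<p$, $1\le q<\infty$ and $\alpha_0=\alpha-n/p_0+n/p>0$. For Sobolev spaces we also admit $p_0=q=1$. By \eqref{saw}, $\Psi(t)\simeq t^{\alpha_0/n}$, and the partition $(\Gamma_\mu)$ is geometric. Since $\alpha_0<\alpha$, Hardy's inequality allows us to replace $\cH h$ by $h$ in Theorem~\ref{thm-lor}. The optimal space is therefore $B^{\alpha_0}_{p,q}$. So the embeddings of \cite{Jaw,Ko,ST} for these spaces cannot be improved by any lattice $X$.
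\end{example}

\begin{example}
Let $E$ be any RIS contained in $L_p$. Then $\cK_{\sigma^{**}}\lesssim\psi\|\sigma\|_E$, while $\cK_\sigma\ge\psi$ for $\sigma=\chi_{(0,2)}$. By Corollary~\ref{cor-lp} the optimal space is $B^\alpha_{p,r}$, even for $E=L_1\cap L_\infty$. The supremum of $\omega_k(u;t)_{L_p}$ over the unit ball has order $t^\alpha$. Since $r<\infty$, no single function has a modulus of this order for all $t$.
\end{example}

\begin{example}
Let $E=\Lambda_q(v)$, $1\le q<\infty$, where
\[
v(s)=s^{q/p-1}\log^{bq}(e/s)\quad(s<1),\qquad v(s)=s^{q/p_0-1}\quad(s\ge1),
\]
with $1<p_0<p$. Locally this is a Lorentz--Zygmund space. Suppose that $\gamma=(1/p-1/q)_+-b>0$. By \eqref{saw} we may take $\Psi(t)=t^{\alpha/n}\log^\gamma(a/t)$ with a large constant $a$. Then $\log^\gamma(a/y_\mu)\simeq2^\mu$. Since $\cH h/\psi$ decreases, Theorem~\ref{thm-lor} gives the optimal norm
\[
\|u\|_p+\Big(\int_0^1\Big(\int_t^1\Big(\frac{\omega_k(u;\tau)_{L_p}}{\tau^{\alpha}}\Big)^r\frac{\dint\tau}\tau\Big)^{q/r}\frac{\dint t}{t\log^{\gamma q+1}(e/t)}\Big)^{1/q}.
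\]
For $q=r$ this is the norm of a Besov space of logarithmic smoothness. For $q\ne r$ it is a mixed norm, of the type of the truncated Besov spaces of Dom\'inguez and Tikhonov \cite{DT2}. This happens already for $q=p<2$ and $b<0$, when $E$ is locally a Zygmund space.
\end{example}

\begin{example}
For general $Y$ the profiles carry geometric information on the metric. Let $E=Y$, $1\le q<\infty$ and $\|h\|_X=(\int_0^1|t^{-\alpha/n}h(t)|^q\dint t/t)^{1/q}$. With $c=\min(\alpha,k-\alpha)$ we have
\[
\|\sigma\theta_l\|_Y\le\frac{h_{\sigma,\theta}(s_l)}{\psi(s_l)}\le\sum_j2^{-c|j-l|}\|\sigma\theta_j\|_Y .
\]
The Hardy operator is bounded on $Y$, so \eqref{crit} becomes $(\sum_j\|\sigma\theta_j\|^q_Y)^{1/q}\lesssim\|\sigma\|_Y$. Any finite family of simple functions $g_j$ can be rearranged jointly so that $\sigma=(\sum|g_j|^2)^{1/2}$ decreases. Then $\theta_{j+l}=\sigma^{-1}|g_j|\chi_{(s_l,\infty)}$ defines a profile, and we may let $l\to\infty$. Hence $H^{G_\alpha}_Y$ embeds into the Besov space $\Lambda^k(Y;X)$ if, and only if,
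\[
\Big(\sum_j\|g_j\|_Y^q\Big)^{1/q}\lesssim\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_Y
\]
for all finite families, that is, if $Y$ is $(q,2)$-concave. For Lorentz spaces $Y$ the admissible $q$ were found in \cite{ST}.
\end{example}

\end{document}
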